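\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{R})}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Discrete harmonic maps and midpoints]{Least energy hyperbolic metrics via midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Kajigaya and Tanaka that a weighted graph filling a closed surface of genus at least two determines a unique hyperbolic structure of least Dirichlet energy. Taking midpoints in ideal triangles, we show that the energy is strictly convex in suitable Fenchel--Nielsen coordinates. No Weil--Petersson geometry is needed.
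\end{abstract}

\maketitle

\section{Introduction}

A graph drawn on a surface can single out a geometry for that surface. Circle packing is one way to achieve this. Another is to treat the edges as springs and to let both the graph and the metric relax. Kajigaya and Tanaka \cite{KT} proved that the second procedure selects exactly one hyperbolic structure. The purpose of this article is to derive their theorem from the convexity of the distance in the hyperbolic plane.

Throughout, $S$ is a closed oriented surface of genus $g\ge 2$, and $\Mc_{-1}(S)$ is the set of its hyperbolic metrics. A finite weighted graph $X=(V,E,m_E)$ has a vertex set $V$, a set $E$ of oriented edges, each parametrized by $[0,1]$, and a weight $m_E:E\to(0,\infty)$ invariant under reversal of edges. For $G\in\Mc_{-1}(S)$, a piecewise smooth map $h:X\to S$ has the \emph{energy}
\[
E_G(h):=\frac12\sum_{e\in E}m_E(e)\int_0^1\Big\|\frac{dh_e}{dt}\Big\|_G^2\,dt,
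\]
where $h_e$ is the restriction of $h$ to $e$. Given a continuous map $f:X\to S$, we write $\Cc$ for the set of piecewise smooth maps homotopic to it. The map $f$ \emph{fills} $S$ if it is homotopic to an embedding whose complementary regions are disks. The image of such an embedding is the $1$-skeleton of a cell decomposition of $S$, so in this case $f_*:\pi_1(X)\to\pi_1(S)$ is onto.

\begin{theorem}[Kajigaya--Tanaka]\label{Thm:main}
Let $X$ be a connected finite weighted graph. Suppose that $f:X\to S$ fills $S$ or, more generally, that $f_*:\pi_1(X)\to\pi_1(S)$ is onto. Then $E_G(h)$ attains its minimum over $\Cc\times\Mc_{-1}(S)$ at some pair $(h_0,G_0)$. For any other minimizing pair $(h_1,G_1)$, there is an isometry $\psi:(S,G_0)\to(S,G_1)$ homotopic to the identity, and $h_1=\psi\circ h_0$.
\end{theorem}

For a fixed metric, the minimization goes back to Colin de Verdi\`ere \cite{CdV}. Kotani and Sunada \cite{KS} solved the joint problem for flat tori and raised it for hyperbolic surfaces. Minimizing first over $h$ gives a function $\Ec_\Cc$ on the Teichm\"uller space $\Tc(S)$. Following Yamada \cite{Yamada} and Wolf \cite{Wolf}, Kajigaya and Tanaka show that $\Ec_\Cc$ is proper and has positive Weil--Petersson Hessian. Their proof uses the second order expansion of the metric along a Weil--Petersson geodesic, an estimate for $(\Delta-2)^{-1}$, an implicit function theorem in Banach spaces, and Wolpert's theorem \cite{Wolpert} that such geodesics join any two points. The related convexity results of Kim, Wan and Zhang \cite{KWZ} and of Fillastre and Prosanov \cite{FP} also rest on Weil--Petersson Hessians. Lam \cite{Lam} has described the minimizer in terms of weighted Delaunay decompositions.

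We keep the scheme of convexity plus properness, which is Kerckhoff's \cite{Kerckhoff}, but we join points of $\Tc(S)$ by straight lines in Fenchel--Nielsen coordinates. Cut the surface into ideal triangles. Suppose that two maps into two hyperbolic surfaces send each vertex into corresponding triangles. Taking midpoints then gives a map into the halfway surface with at most the average energy. Two harmonic maps need not satisfy this assumption, since vertices cross from one triangle to another as the metric changes. However, there are only countably many ways to distribute the vertices, so every interval of a line contains two parameters where it does hold. Thus $\Ec_\Cc$ is strictly concave on no interval. Being real analytic, it is convex, and being also proper, it is strictly convex.

The coordinates, which are based on Thurston's shears, are those of Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS}. They proved that lengths of closed curves are convex in these coordinates, and the idea of cutting a geodesic into arcs between asymptotic leaves comes from their work; see also Th\'eret \cite{Theret}. Earthquakes and shears are applied to certain graphs by Irmer and Saha \cite{IS} in a study of the diameter function. We use none of these convexity theorems. What we add is the midpoint inequality for free endpoints and the counting argument that handles moving vertices. Apart from basic hyperbolic geometry and finite dimensional calculus, we quote only the Fenchel--Nielsen parametrization (Section \ref{Sec:energy}) and the fact that limits of discrete faithful representations are discrete and faithful (Section \ref{Sec:proper}).

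In Section \ref{Sec:functional} we define $\Ec_\Cc$, state its convexity and properness, and deduce Theorem \ref{Thm:main}. Convexity is proved in Section \ref{Sec:convex}, and properness in Section \ref{Sec:proper}. From now on, $X$ and $f$ are as in Theorem \ref{Thm:main}.

\section{The energy as a function on the Teichm\"uller space}\label{Sec:functional}

\subsection{Discrete harmonic maps}

Let $\Gamma=\pi_1(S)$ act on the universal cover $\widetilde S$, and fix a lift $\tilde x\in\widetilde S$ of $f(x)$ for each $x\in V$. For an edge $e$ from $o(e)$ to $t(e)$, the lift of $f_e$ starting at $\widetilde{o(e)}$ ends at $\gamma_e\widetilde{t(e)}$ for a unique $\gamma_e\in\Gamma$. As $X$ is connected and $f_*$ is onto, for every $x\in V$ and $\gamma\in\Gamma$ we have
\begin{equation}\label{Eq:words}
\gamma=\gamma_{e_1}\cdots\gamma_{e_k}\quad\text{for some closed edge path $e_1,\dots,e_k$ based at $x$.}
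\end{equation}

A hyperbolic metric $G$ identifies $\widetilde S$ with the hyperbolic plane $(\HH,d)$, with holonomy $\rho:\Gamma\to\PSL$. For $p=(p_x)\in(\HH)^V$, put
\[
F(\rho,p):=\frac12\sum_{e\in E}m_E(e)\,d\big(p_{o(e)},\rho(\gamma_e)p_{t(e)}\big)^2.
\]
Let $h\in\Cc$. Lifting a homotopy from $f$ to $h$ moves each $\tilde x$ to a point $p_x$, and $h_e$ lifts to a path from $p_{o(e)}$ to $\rho(\gamma_e)p_{t(e)}$. Hence $E_G(h)\ge F(\rho,p)$, with equality exactly when all the $h_e$ are geodesics of constant speed. Conversely, every $p$ determines such a geodesic map in $\Cc$. So minimizing $E_G$ on $\Cc$ amounts to minimizing $F(\rho,\cdot)$. By \eqref{Eq:words} and the triangle inequality,
\begin{equation}\label{Eq:displacement}
d\big(p_x,\rho(\gamma)p_x\big)\le C_\gamma\sqrt{F(\rho,p)}\qquad(x\in V,\ \gamma\in\Gamma),
\end{equation}
where $C_\gamma$ is independent of $\rho$ and $p$.

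The next statement is essentially in \cite{CdV} and \cite{KS}. We include the usual argument.

\begin{proposition}\label{Prop:harmonic}
The function $F(\rho,\cdot)$ has a unique minimum point $p(\rho)$. In particular, $E_G$ has a unique minimizer $h_G\in\Cc$, the \emph{harmonic map}. Along a real analytic family of holonomies $\rho$, the point $p(\rho)$ varies real analytically.
\end{proposition}

\begin{proof}
Apply \eqref{Eq:displacement} to two hyperbolic elements whose axes have no common endpoint. On a sublevel set of $F(\rho,\cdot)$, each $p_x$ stays within a bounded distance of both axes, and so in a compact set. Thus a minimum exists.

Let $p(s)$ be a nonconstant geodesic in $(\HH)^V$. Let $T_e$ and $J_e$ be the velocity and the variation field of the geodesic $[0,1]\to\HH$ from $p_{o(e)}(s)$ to $\rho(\gamma_e)p_{t(e)}(s)$. The second variation formula for geodesics reads
\[
\frac{d^2}{ds^2}F(\rho,p(s))=\sum_{e\in E}m_E(e)\int_0^1\big(\|\nabla_tJ_e\|^2+\|J_e\wedge T_e\|^2\big)\,dt.
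\]
Suppose that this vanishes for some $s$. Then each $J_e$ is parallel, and is tangent to its edge unless the edge is a point. By connectedness all the $p_x(s)$ move with the same nonzero speed, and the lines $L_x$ which they trace satisfy $L_{o(e)}=\rho(\gamma_e)L_{t(e)}$. By \eqref{Eq:words}, the cocompact group $\rho(\Gamma)$ preserves a line, which is absurd.

So the Hessian in $p$ is positive definite everywhere, and the minimum is the only critical point. Since $d^2$ is real analytic on $\HH\times\HH$, the last assertion follows from the analytic implicit function theorem applied to $\partial_pF=0$.
\end{proof}

\subsection{The energy in Fenchel--Nielsen coordinates}\label{Sec:energy}

The space $\Tc(S)$ is the quotient of $\Mc_{-1}(S)$ by isometries homotopic to the identity. Holonomy identifies it with the space of discrete faithful representations $\Gamma\to\PSL$ modulo conjugation by isometries of $\HH$, with the quotient topology \cite[Chapter 10]{FM}. Fix a pants decomposition of $S$ by oriented curves $c_1,\dots,c_n$, where $n=3g-3$. The Fenchel--Nielsen theorem says that their lengths $\ell_i$ and twists $t_i$, the latter measured in units of length, give a homeomorphism
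\[
(\ell,t):\Tc(S)\to\R_{>0}^n\times\R^n,
\]
and that the holonomy $\rho_\sigma$ of $\sigma\in\Tc(S)$ can be chosen real analytic in $(\ell,t)$; see \cite[Chapter 6]{Buser}, \cite[Chapter 10]{FM} and \cite{Maskit}. We are free to change the origin of the twists. By \emph{Fenchel--Nielsen coordinates} we mean any coordinates $(\ell,\tau)$ with $\tau_i=t_i+\phi_i(\ell)$ and $\phi_i$ real analytic. They have the same convex range and define the same analytic structure.

By Proposition \ref{Prop:harmonic}, the \emph{energy functional}
\[
\Ec_\Cc(\sigma):=\min_pF(\rho_\sigma,p)=E_G(h_G),\qquad\sigma=[G],
\]
is real analytic on $\Tc(S)$. The following two theorems are proved in Sections \ref{Sec:convex} and \ref{Sec:proper}.

\begin{theorem}\label{Thm:convex}
There are Fenchel--Nielsen coordinates in which $\Ec_\Cc$ is convex.
\end{theorem}

\begin{theorem}\label{Thm:proper}
Every sublevel set $\{\Ec_\Cc\le R\}$ is compact.
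\end{theorem}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Use the coordinates of Theorem \ref{Thm:convex}, and restrict $\Ec_\Cc$ to the intersection $I$ of a straight line with $\R_{>0}^n\times\R^n$. By Theorem \ref{Thm:proper}, the restriction tends to $+\infty$ at both ends of $I$, so it is not affine. By analyticity it is affine on no subinterval. Hence $\Ec_\Cc$ is strictly convex as well as proper, and it has exactly one minimum point $\sigma_*$.

The minimizing pairs are therefore the pairs $(h_G,G)$ with $[G]=\sigma_*$. Any two such metrics are related by an isometry $\psi$ homotopic to the identity, and $\psi$ matches the two harmonic maps by Proposition \ref{Prop:harmonic}.
\end{proof}

\begin{remark}
The symmetry of the minimizer found in \cite{KT} follows from uniqueness. Let $\varphi$ be an orientation-preserving diffeomorphism of $S$ such that $\varphi\circ f$ is homotopic to $f\circ\alpha$ for an automorphism $\alpha$ of the weighted graph. Then $(\varphi^{-1}\circ h_0\circ\alpha,\varphi^*G_0)$ is a minimizing pair. With $\psi$ as in Theorem \ref{Thm:main}, the map $\varphi\circ\psi$ is an isometry of $G_0$, is homotopic to $\varphi$, and takes $h_0$ to $h_0\circ\alpha$.
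\end{remark}

\section{Convexity of the energy}\label{Sec:convex}

\subsection{Ideal triangles and the choice of coordinates}

We recall the standard decomposition of a pair of pants into two ideal triangles (\cite[Section 3.9]{Thurston}, \cite{BBFS}). Given $\sigma\in\Tc(S)$, realize the $c_i$ as geodesics. Call their lifts to $\HH$ \emph{walls}, and call the forward endpoint of a wall its \emph{tip}. The walls form a locally finite family, and no two share an endpoint. Each pair of pants has three seams, the shortest arcs between its boundary components. A lift of a seam connects two walls, and we replace it by the geodesic joining their tips. The resulting geodesics spiral onto the $c_i$ and cut the interior of each pair of pants into two ideal triangles.

In $\HH$, we call these geodesics and the walls \emph{leaves}. The leaves accumulate only on walls. A \emph{cell} is a leaf or one of the open ideal triangles complementary to the leaves. The cells form a countable $\Gamma$-invariant partition of $\HH$. Tips are attracting fixed points of elements of $\Gamma$, and the cyclic order of such points is independent of $\sigma$. Hence the cells for different $\sigma$ correspond equivariantly, and whether a given leaf separates two given cells does not depend on $\sigma$.

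To \emph{view $\HH$ from a tip} $\xi$ is to use an oriented upper half-plane model in which $\xi=\infty$ and its wall is the imaginary axis. This model is unique up to dilation. If the wall covers $c_i$, its stabilizer is generated by $z\mapsto e^{\ell_i}z$. On either side of the wall, the leaves ending at $\xi$ are vertical lines $|\re z|=a_k$, $k\in\mathbb Z$, where
\begin{equation}\label{Eq:fan}
0<a_k<a_{k+1},\qquad a_{k+2}=e^{\ell_i}a_k.
\end{equation}
Two consecutive lines are sides of a triangle $T$, whose \emph{width} is $w(T):=a_{k+1}-a_k$. Ratios of widths at $\xi$ are well-defined functions of $\sigma$. The cells at $\xi$ cover the neighborhood $\{\im z>e^{\ell_i}|\re z|\}$ of the wall.

\begin{lemma}[cf.\ Sections 3 and 4 in \cite{BBFS}]\label{Lem:linear}
There are Fenchel--Nielsen coordinates in which $\log(w(T)/w(T'))$ is linear for every tip $\xi$ and all triangles $T,T'$ at $\xi$.
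\end{lemma}

\begin{proof}
For a leaf which is not a wall, put one endpoint at $\infty$, and define its shear as $\log(w_r/w_l)$, where $w_r$ and $w_l$ are the widths of the adjacent triangles on the right and on the left. The other endpoint gives the same value, as one sees by translating the leaf to the imaginary axis and applying $z\mapsto-1/z$. In a pair of pants with boundary lengths $b_1,b_2,b_3$, the shears of the three spiralling geodesics satisfy, by \eqref{Eq:fan},
\[
s_{12}+s_{13}=\pm b_1,\qquad s_{12}+s_{23}=\pm b_2,\qquad s_{13}+s_{23}=\pm b_3,
\]
with signs fixed by the orientations of the $c_i$. So all shears are linear in $\ell$. Summing shears, we see that $\log(w(T)/w(T'))$ is linear in $\ell$ when $T$ and $T'$ lie on the same side of the wall.

For each $i$, choose a wall over $c_i$ and triangles $T_i^+,T_i^-$ at its tip, one on each side. Put $\tau_i:=\log(w(T_i^+)/w(T_i^-))$. Every remaining logarithm of a ratio of widths is some $\pm\tau_i$ plus a finite signed sum of shears, so it is linear in $(\ell,\tau)$. The function $\tau_i$ is real analytic, because the attracting fixed points of the $\rho_\sigma(\gamma)$ are. A twist by $t$ along $c_i$ dilates one of $T_i^\pm$ by $e^t$ relative to the other, and we label them so that it adds $t$ to $\tau_i$. Twists along the other curves do not change their relative position. Hence $\tau_i=t_i+\phi_i(\ell)$ with $\phi_i$ real analytic.
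\end{proof}

\subsection{The midpoint inequality}

Fix these coordinates. Let $\sigma_0,\sigma_1\in\Tc(S)$ and $\sigma_{1/2}:=(\sigma_0+\sigma_1)/2$. For a cell $P$ and $j\in\{0,\frac12,1\}$, let $P_j\subset\HH$ be its realization for $\sigma_j$.

\begin{definition}
For $z_0\in P_0$ and $z_1\in P_1$, define $z_0*z_1\in P_{1/2}$ as follows.
\begin{itemize}
\item[(i)] If $P$ is a triangle, identify $P_0$ and $P_1$ with $P_{1/2}$ by the isometries matching their tips, and take the hyperbolic midpoint of $z_0$ and $z_1$.
\item[(ii)] If $P$ is a leaf ending at a tip $\xi$, view the three planes from $\xi$, scaled so that a chosen triangle $T$ at $\xi$ has width $1$ in each. Take the point of $P_{1/2}$ with imaginary part $\sqrt{\im z_0\,\im z_1}$.
\end{itemize}
\end{definition}

With the scaling in (ii), Lemma \ref{Lem:linear} gives
\begin{equation}\label{Eq:widths}
w_{1/2}(T')=\sqrt{w_0(T')\,w_1(T')}\qquad\text{for every triangle $T'$ at $\xi$.}
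\end{equation}
It follows that (ii) does not depend on $T$. If $P$ is a side of a triangle, we may take that triangle as $T$. Then (ii) agrees with rule (i) applied to the closure of $T$, and in particular does not depend on $\xi$. A wall has only one tip. Thus $*$ involves no choices, and so it is equivariant:
\begin{equation}\label{Eq:equivariant}
\big(\rho_{\sigma_0}(\gamma)z_0\big)*\big(\rho_{\sigma_1}(\gamma)z_1\big)=\rho_{\sigma_{1/2}}(\gamma)(z_0*z_1)\qquad(\gamma\in\Gamma).
\end{equation}

\begin{proposition}\label{Prop:midpoint}
For any cells $P,Q$ and any points $z_j\in P_j$, $z_j'\in Q_j$ $(j=0,1)$,
\[
d(z_0*z_1,\,z_0'*z_1')\le\tfrac12\big(d(z_0,z_0')+d(z_1,z_1')\big).
\]
\end{proposition}

\begin{proof}
For ordinary midpoints in place of $*$, this is the convexity of $d$ on $\HH\times\HH$. We reduce the claim to that fact.

\emph{Case 1: $P$ and $Q$ lie in the closure of one triangle, or are the same wall.} The three copies of this closed triangle or wall are identified isometrically so that $*$ is the ordinary midpoint, and the claim follows.

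\emph{Case 2: one cell, say $P$, is a wall, and $Q$ is another leaf ending at its tip.} In the models of (ii), the horizontal distance $W_j$ from $P_j$ to $Q_j$ is the sum of the widths of the triangles at the tip lying between them. By \eqref{Eq:widths} and the Cauchy--Schwarz inequality,
\[
W:=W_{1/2}/\sqrt{W_0W_1}\le1.
\]
Dilate the models for $\sigma_0$, $\sigma_1$, $\sigma_{1/2}$ by $1/W_0$, $1/W_1$, $1/\sqrt{W_0W_1}$, respectively, and reflect them if $Q$ is on the left. Then $z_j=iu_j$ and $z_j'=1+iv_j$ for some $u_j,v_j>0$, and
\[
z_0*z_1=i\sqrt{u_0u_1},\qquad z_0'*z_1'=W+i\sqrt{v_0v_1}.
\]
Replacing $W$ by $1$ does not decrease the distance between these two points, and it turns them into the ordinary midpoints of $z_0,z_1$ and of $z_0',z_1'$.

\emph{Case 3: $P\ne Q$ are arbitrary.} The segment $[z_0,z_0']$ meets each leaf at most once. Mark its endpoints and its intersections with leaves. The marks accumulate only at the finitely many points of the segment on walls, and all marks near such a point lie on leaves ending at the tip of that wall. On each side of such a point on which the segment continues, choose a nearby mark and erase the marks strictly in between. There remain finitely many marks $z_0=y_0^0,y_0^1,\dots,y_0^N=z_0'$, in this order. They lie in cells $P=P^0,P^1,\dots,P^N=Q$, and each consecutive pair of cells falls under Case 1 or Case 2.

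For $0<k<N$, the cell $P^k$ is a leaf separating $P^{k-1}$ from $Q$. This holds for $\sigma_0$, and hence for $\sigma_1$. Starting from $y_1^0:=z_1$, we may therefore define $y_1^k$ as the point where $[y_1^{k-1},z_1']$ crosses $P_1^k$, and finally put $y_1^N:=z_1'$. These points lie in order on $[z_1,z_1']$. By the triangle inequality and the first two cases,
\begin{align*}
d(z_0*z_1,\,z_0'*z_1')&\le\sum_{k=1}^Nd\big(y_0^{k-1}*y_1^{k-1},\,y_0^k*y_1^k\big)\\
&\le\frac12\sum_{k=1}^N\big(d(y_0^{k-1},y_0^k)+d(y_1^{k-1},y_1^k)\big)
=\frac12\big(d(z_0,z_0')+d(z_1,z_1')\big).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{Thm:convex}}

Let $\sigma(s)$ be an affinely parametrized segment in the coordinates of Lemma \ref{Lem:linear}. The function $u(s):=\Ec_\Cc(\sigma(s))$ is real analytic. If it is not convex, then $u''<0$ on some open interval $I$.

For $s\in I$, let $p(s)$ be the minimum point of $F(\rho_{\sigma(s)},\cdot)$, and record for each $x\in V$ the cell containing $p_x(s)$. There are countably many possible records, and $I$ is uncountable. Hence two distinct parameters $s_0,s_1\in I$ have the same record. With $\sigma_0:=\sigma(s_0)$ and $\sigma_1:=\sigma(s_1)$, we can then define
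\[
q_x:=p_x(s_0)*p_x(s_1)\qquad(x\in V).
\]
By \eqref{Eq:equivariant} and Proposition \ref{Prop:midpoint}, each distance $d(q_{o(e)},\rho_{\sigma_{1/2}}(\gamma_e)q_{t(e)})$ is at most the average of the corresponding distances for $p(s_0)$ and $p(s_1)$. The square of an average is at most the average of the squares, so
\[
u\Big(\frac{s_0+s_1}2\Big)\le F(\rho_{\sigma_{1/2}},q)\le\frac{u(s_0)+u(s_1)}2.
\]
This contradicts the strict concavity of $u$ on $I$. \qed

\section{Properness of the energy}\label{Sec:proper}

We use the following case of the classical theorem of Chuckrow \cite{Chuckrow} and J{\o}rgensen \cite{Jorgensen}: if discrete faithful representations of the surface group $\Gamma$ in $\PSL$ converge pointwise, then the limit is discrete and faithful.

\begin{proof}[Proof of Theorem \ref{Thm:proper}]
Let $\sigma_k$ be a sequence with $\Ec_\Cc(\sigma_k)\le R$. Fix $x\in V$ and $z\in\HH$. Conjugate $\rho_{\sigma_k}$ to a representation $\rho_k$ for which $p_x(\rho_k)=z$. By \eqref{Eq:displacement},
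\[
d(z,\rho_k(\gamma)z)\le C_\gamma\sqrt R\qquad\text{for all $k$ and all $\gamma\in\Gamma$.}
\]
So for each $\gamma$ the elements $\rho_k(\gamma)$ stay in a compact subset of $\PSL$. As $\Gamma$ is finitely generated, a subsequence of $\rho_k$ converges pointwise. Its limit is discrete and faithful, and so the corresponding subsequence of $\sigma_k$ converges in $\Tc(S)$. By continuity, $\Ec_\Cc\le R$ at the limit.
\end{proof}

\begin{thebibliography}{BBFS13}

\bibitem[BBFS13]{BBFS}
M.~Bestvina, K.~Bromberg, K.~Fujiwara and J.~Souto, \emph{Shearing coordinates and convexity of length functions on Teichm\"uller space}, Amer. J. Math. \textbf{135} (2013), 1449--1476.

\bibitem[Bus92]{Buser}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem[CdV91]{CdV}
Y.~Colin de Verdi\`ere, \emph{Comment rendre g\'eod\'esique une triangulation d'une surface?}, Enseign. Math. \textbf{37} (1991), 201--212.

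\bibitem[Chu68]{Chuckrow}
V.~Chuckrow, \emph{On Schottky groups with applications to Kleinian groups}, Ann. of Math. \textbf{88} (1968), 47--61.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FP23]{FP}
F.~Fillastre and R.~Prosanov, \emph{Polyhedral surfaces in flat $(2+1)$-spacetimes and balanced cellulations on hyperbolic surfaces}, arXiv:2312.14266.

\bibitem[IS26]{IS}
I.~Irmer and B.~N.~Saha, \emph{The diameter function is a topological Morse function}, arXiv:2606.21291.

\bibitem[J{\o}r76]{Jorgensen}
T.~J{\o}rgensen, \emph{On discrete groups of M\"obius transformations}, Amer. J. Math. \textbf{98} (1976), 739--749.

\bibitem[Ker83]{Kerckhoff}
S.~P.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983), 235--265.

\bibitem[KS01]{KS}
M.~Kotani and T.~Sunada, \emph{Standard realizations of crystal lattices via harmonic maps}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1--20.

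\bibitem[KT21]{KT}
T.~Kajigaya and R.~Tanaka, \emph{Uniformizing surfaces via discrete harmonic maps}, Ann. H. Lebesgue \textbf{4} (2021), 1767--1807; arXiv:1905.05427.

\bibitem[KWZ18]{KWZ}
I.~Kim, X.~Wan and G.~Zhang, \emph{Plurisubharmonicity and geodesic convexity of energy function on Teichm\"uller space}, arXiv:1809.00255.

\bibitem[Lam24]{Lam}
W.~Y.~Lam, \emph{Discrete harmonic maps between hyperbolic surfaces}, arXiv:2405.02205.

\bibitem[Mas01]{Maskit}
B.~Maskit, \emph{Matrices for Fenchel--Nielsen coordinates}, Ann. Acad. Sci. Fenn. Math. \textbf{26} (2001), 267--304.

\bibitem[Th\'e14]{Theret}
G.~Th\'eret, \emph{Convexity of length functions and Thurston's shear coordinates}, arXiv:1408.5771.

\bibitem[Thu79]{Thurston}
W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Wol87]{Wolpert}
S.~A.~Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. \textbf{25} (1987), 275--296.

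\bibitem[Wol12]{Wolf}
M.~Wolf, \emph{The Weil--Petersson Hessian of length on Teichm\"uller space}, J. Differential Geom. \textbf{91} (2012), 129--169.

\bibitem[Yam99]{Yamada}
S.~Yamada, \emph{Weil--Petersson convexity of the energy functional on classical and universal Teichm\"uller spaces}, J. Differential Geom. \textbf{51} (1999), 35--96.

\end{thebibliography}

\end{document}
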